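\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Equilibrium surface charge correlations with retardation:\\
exact results outside, on, and inside the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the plane surface of a conductor in equilibrium with radiation, the quantum
correlation of the surface charge densities is known to decay as
$-1/(8\pi^2\beta R^3)$ at large distance $R$, for fixed time difference $t$ and
inverse temperature $\beta$. Within the same macroscopic theory, we compute
this correlation exactly for all $R>c|t|$, at any temperature, for any two
causal media. The corrections to the known law are exponentially small, and at
zero temperature the decay becomes $1/R^4$. For bodies of arbitrary shape, we
prove that the smeared quantum correlation at spacelike separation equals the
classical static one, up to an explicit exponentially small bound which does
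not involve the materials. For the one-component plasma, we show that the law
breaks down at the light cone: the decay is $(\ln R)/R^2$ on the cone and an
oscillating $1/R$ along timelike rays.
\end{abstract}

\maketitle

\section{Introduction}
\v{S}amaj and Jancovici \cite{SJ} studied a quantum one-component plasma (OCP)
which fills a half-space and is in thermal equilibrium with the
electromagnetic field. The same authors then treated the problem by a mode
analysis \cite{JS}. Let $\sigma(t,{\bf R})$ be the charge density on the wall,
and let
\begin{equation} \label{defS}
S(t,R)=\frac{1}{2}\langle\sigma(t,{\bf R})\sigma(0,{\bf 0})
+\sigma(0,{\bf 0})\sigma(t,{\bf R})\rangle^{\rm T}
\end{equation}
be its truncated correlation at inverse temperature $\beta$. Their result, in
Gaussian units, is
\begin{equation} \label{law}
\beta S(t,R)\sim-\frac{1}{8\pi^2R^3},\qquad R\to\infty\ \mbox{at fixed }t .
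\end{equation}
This is the classical static law \cite{J82}. The reason why $\hbar$ and $t$
drop out was left as an open problem in \cite{JS}.

The most general form of (\ref{law}) known to us is that of \cite{JS2}. For a
plane interface between media with dielectric functions $\epsilon_1(\omega)$
and $\epsilon_2(\omega)$, the rhs of (\ref{law}) is multiplied by $A(0)$, where
\begin{equation} \label{defA}
A(\xi)=\left.\frac{(\epsilon_1-\epsilon_2)^2}
{\epsilon_1\epsilon_2(\epsilon_1+\epsilon_2)}\right|_{\omega=i\xi}.
\end{equation}
This is again a leading term, at fixed $t$ and nonzero temperature. For a
sphere, \v{S}amaj \cite{S} computed the classical static correlation and posed
the quantum time-dependent case as an open question. In another context,
Caron-Huot and Moore \cite{CM} showed that causality makes the thermal
correlations of a relativistic field theory almost independent of time at
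spacelike separations. We shall use their mechanism, in a quantitative form.

The present paper contains three results. They involve the Matsubara
frequencies and the thermal length
\begin{equation} \label{matsubara}
\xi_n=\frac{2\pi n}{\beta\hbar},\qquad
\ell=\frac{c}{\xi_1}=\frac{\beta\hbar c}{2\pi},
\end{equation}
where $c$ is the velocity of light.

(i) For media of arbitrary shape and composition, the quantum correlation of
two smeared charges a distance $d>c|t|$ apart differs from the classical static
one by at most a term of order $\exp[-(d-c|t|)/\ell]$, when $d-c|t|\geq\ell$.
The explicit bound, valid for all $d>c|t|$, is (\ref{bound}).

(ii) For a plane interface between any two media, $S(t,R)$ is given at all
$R>c|t|$ by the exact formula (\ref{exact}). It yields the sign, the rate and
the prefactor of the correction to (\ref{law}), and the behavior at zero
temperature.

(iii) For the OCP, when $R\to\infty$ along a ray $R=v|t|$,
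\begin{equation} \label{three}
S(t,R)\simeq\begin{cases}
\displaystyle-\frac{1}{8\pi^2\beta R^3}, & v>c,\\[3mm]
\displaystyle-\frac{\hbar\omega_p^2}{16\pi^3c}\,\frac{\ln R}{R^2}, & v=c,\\[3mm]
\displaystyle\frac{a_v}{\beta R}\cos(q_vR-\Omega_v|t|), & 0<v<c.
\end{cases}
\end{equation}
Here $\omega_p$ is the plasma frequency, and $q_v$ and $\Omega_v$ are the
wavenumber and the frequency of the polariton of group velocity $v$. The
amplitude $a_v>0$, given in (\ref{amplitude}), depends on $\hbar$.

All these statements refer to the linear macroscopic theory with local
dielectric functions \cite{LP}, which is the one used in \cite{SJ,JS,JS2}. No
further approximation is made.

Sec.~II sets up the formalism, and Sec.~III proves (i). Sec.~IV derives (ii).
Secs.~V and VI treat the OCP inside and near the light cone, respectively. We
conclude in Sec.~VII. Two general properties of the response function are
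proved in the Appendix.

\section{Response and fluctuations}
The media are nonmagnetic, isotropic, causal and passive. Their dielectric
function has the Kramers-Kronig form
\begin{equation} \label{eps}
\epsilon(\omega,{\bf r})=1+\int_0^{\infty}
\frac{dm_{\bf r}(\nu)}{\nu^2-\omega^2},\qquad{\rm Im}\,\omega>0,
\end{equation}
where $m_{\bf r}$ is a positive measure whose total mass $\omega_p^2({\bf r})$
is a bounded function of ${\bf r}$. This covers vacuum, dielectrics and
conductors, with or without dissipation. The OCP has
$\epsilon=1-\omega_p^2/\omega^2$. For $\omega=i\xi$ with $\xi>0$, (\ref{eps})
shows that $\epsilon\geq1$, that $\epsilon$ does not increase with $\xi$, and
that $\xi^2\epsilon$ increases strictly. Values at zero frequency are limits
as $\xi\to0^+$; for a conductor, $\epsilon(0)=\infty$.

Let $\rho$ be the charge density, including the surface charges. For a real
smooth function $g$ with compact support $\Sigma_g$, we put
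\begin{equation}
Q_g=\int d^3r\,g\rho,\qquad\|\nabla g\|^2=\int d^3r\,(\nabla g)^2 .
\end{equation}
The correlation $S_{gh}(t)$ of $Q_g(t)$ and $Q_h(0)$ is defined as in
(\ref{defS}).

A perturbation $-Q_he^{\xi t}$ of the Hamiltonian applies an external electric
field $\nabla h$ (we omit the factor $e^{\xi t}$). If ${\bf E}$ is the total
field, the induced field is ${\bf E}-\nabla h$ and the induced current is
$\xi(\epsilon-1){\bf E}/(4\pi)$, with $\epsilon=\epsilon(i\xi,{\bf r})$. The
Maxwell equations become
\begin{equation} \label{maxwell}
c\nabla\times{\bf B}=\xi(\epsilon{\bf E}-\nabla h),\qquad
c\nabla\times{\bf E}=-\xi{\bf B},
\end{equation}
that is,
\begin{equation} \label{L}
\epsilon{\bf E}+\frac{c^2}{\xi^2}\nabla\times\nabla\times{\bf E}=\nabla h .
\end{equation}
The tangential components of ${\bf E}$ and ${\bf B}$ are continuous at
interfaces. Since the induced charge density is
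$\nabla\cdot({\bf E}-\nabla h)/(4\pi)$, the response of $Q_g$ is
\begin{equation} \label{chi}
\chi_{gh}(i\xi)=\frac{1}{4\pi}\int d^3r\,\nabla g\cdot(\nabla h-{\bf E}).
\end{equation}
It is symmetric in $g$ and $h$. As shown in the Appendix,
\begin{equation} \label{spectral}
\chi_{gh}(i\xi)=\int_0^{\infty}d\mu_{gh}(\omega)\,
\frac{\omega^2}{\omega^2+\xi^2},
\end{equation}
where the real measure
$d\mu_{gh}=(2/\pi\omega)\,{\rm Im}\,\chi_{gh}(\omega+i0)\,d\omega$ has no mass
at $\omega=0$ and satisfies $\int(1+\omega^2)\,d|\mu_{gh}|<\infty$. The
correlation is given by the fluctuation-dissipation theorem \cite{LP},
\begin{equation} \label{fdt}
\beta S_{gh}(t)=\int_0^{\infty}d\mu_{gh}(\omega)\,f(\omega)\cos(\omega t),
\end{equation}
where
\begin{equation} \label{f}
f(\omega)=\frac{\beta\hbar\omega}{2}\coth\frac{\beta\hbar\omega}{2}
=1+2\sum_{n=1}^{\infty}\frac{\omega^2}{\omega^2+\xi_n^2}.
\end{equation}

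The Appendix also shows that $\chi_{gh}(0)$ is the response given by
electrostatics, bounded conductors being insulated. By classical linear
response \cite{J95,S}, $\chi_{gh}(0)$ is therefore the value of
$\beta\langle Q_gQ_h\rangle^{\rm T}$ in the classical static theory.

From now on, $\Sigma_g$ and $\Sigma_h$ are at a distance $d>0$ from each other.
Within a homogeneous medium and outside $\Sigma_h$, the divergence of (\ref{L})
shows that no charge is induced. For piecewise homogeneous media,
$\chi_{gh}$ thus involves $g$ only through its values on the interfaces, and by
symmetry the same holds for $h$. Then $S_{gh}(t)$ is the surface charge
correlation, smeared with $g$ and $h$.

\section{Bodies of arbitrary shape}
We first bound the response at imaginary frequency. We use an exponential
weight, as in the method of Combes and Thomas \cite{CT}, and take it constant
on the two supports, as is done for the heat equation \cite{D}:
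\begin{equation}
\varphi({\bf r})=\frac{\xi}{c}\min\{{\rm dist}({\bf r},\Sigma_h),\,d\}.
\end{equation}
We multiply (\ref{L}) by $e^{2\varphi}{\bf E}$ and integrate by parts. The
interface terms cancel, and
\begin{eqnarray}
&&\int d^3r\,e^{2\varphi}\left[\epsilon E^2+B^2
-\frac{2c}{\xi}{\bf B}\cdot(\nabla\varphi\times{\bf E})\right] \nonumber\\
&&\qquad=\int_{\Sigma_h}d^3r\,{\bf E}\cdot\nabla h . \label{weighted}
\end{eqnarray}
Since $|\nabla\varphi|\leq\xi/c$ and $\epsilon\geq1$, the square bracket is
nonnegative. On $\Sigma_h$ we have $\varphi=0$, and on $\Sigma_g$ we have
$\varphi=\xi d/c$. On both sets $\nabla\varphi=0$ almost everywhere, so the
bracket is at least $E^2$ there. Keeping only these two sets in the lhs gives
\begin{equation}
e^{2\xi d/c}\int_{\Sigma_g}d^3r\,E^2\leq
\int_{\Sigma_h}d^3r\,({\bf E}\cdot\nabla h-E^2)\leq\frac{\|\nabla h\|^2}{4}.
\end{equation}
In (\ref{chi}), $\nabla g\cdot\nabla h=0$. The Schwarz inequality then gives
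\begin{equation} \label{decay}
|\chi_{gh}(i\xi)|\leq\frac{\|\nabla g\|\,\|\nabla h\|}{8\pi}\,e^{-\xi d/c},
\qquad\xi>0 .
\end{equation}

Next, consider the classical limit of (\ref{fdt}),
$K(t)=\int d\mu_{gh}\cos(\omega t)$. This function is bounded, and
$K(0)=\chi_{gh}(0)$. From (\ref{spectral}),
\begin{equation} \label{laplace}
\chi_{gh}(i\xi)=\xi\int_0^{\infty}ds\,e^{-\xi s}[K(0)-K(s)].
\end{equation}
A standard argument now shows that $K$ is constant for $|t|\leq\tau\equiv d/c$.
The function
\begin{equation}
F(\xi)=\int_0^{\tau}ds\,e^{\xi(\tau-s)}[K(0)-K(s)]
\end{equation}
is entire, of exponential type, and bounded for ${\rm Re}\,\xi\leq0$. By
(\ref{decay}) and (\ref{laplace}), it is $O(1/\xi)$ on the positive real axis.
The Phragm\'en-Lindel\"of theorem, applied to the two right quadrants, shows
that $F$ is bounded in the whole plane. Hence $F=0$, and $K(s)=K(0)$ for
$|s|\leq\tau$.

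Finally, inserting the series (\ref{f}) in (\ref{fdt}) gives
$\beta S_{gh}=K+2\sum_{n\geq1}K_n$, where
\begin{equation}
K_n(t)=\int_0^{\infty}d\mu_{gh}(\omega)\,
\frac{\omega^2\cos(\omega t)}{\omega^2+\xi_n^2}.
\end{equation}
These functions obey $\ddot K_n-\xi_n^2K_n=\ddot K$, and $\ddot K=0$ for
$|t|<\tau$. They are even, and $K_n(0)=\chi_{gh}(i\xi_n)$. Therefore, for
$c|t|<d$,
\begin{equation} \label{series}
\beta S_{gh}(t)=\chi_{gh}(0)
+2\sum_{n=1}^{\infty}\chi_{gh}(i\xi_n)\cosh(\xi_nt).
\end{equation}
A series of this form appears in \cite{CM} for relativistic fields. Using
(\ref{decay}) in (\ref{series}) and summing two geometric series, we obtain
\begin{equation} \label{bound}
|\beta S_{gh}(t)-\chi_{gh}(0)|\leq\frac{\|\nabla g\|\,\|\nabla h\|}{8\pi}
\sum_{\pm}\frac{1}{e^{(d\pm ct)/\ell}-1}
\end{equation}
for all $c|t|<d$. The rhs depends neither on the shape of the bodies nor on
their dielectric functions.

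Thus the classical static surface correlations given by electrostatics
\cite{J95,S} remain valid, after smearing, in the quantum retarded theory at
unequal times, with the error (\ref{bound}). This answers the question of
\cite{S} at spacelike separations large compared to $\ell$, including
separations comparable to the radius of the sphere. For instance, on an
insulated conducting ball of radius $a\gg\ell$ in vacuum, the classical result
is $-(R^{-3}+a^{-3}/2)/(8\pi^2)$, where $R$ is the length of the chord
\cite{J95,S}. The curvature term survives as well as the first one.

\section{$R>c|t|$}
We now take ${\bf r}=(x,{\bf R})$ and ${\bf R}=(y,z)$, with medium 1 in $x>0$
and medium 2 in $x<0$. We write $\epsilon_j$ for $\epsilon_j(i\xi)$ and define
\begin{equation}
\kappa_j=\sqrt{q^2+\epsilon_j\xi^2/c^2}.
\end{equation}
Consider a Fourier component $h(x)e^{iqy}$ of $h$. In medium $j$, the solution
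of (\ref{maxwell}) is ${\bf E}=\nabla h/\epsilon_j+{\bf e}$, with
\begin{eqnarray}
{\bf B}&=&(0,0,B_0)\,e^{iqy-\kappa_j|x|}, \nonumber\\
{\bf e}&=&\frac{cB_0}{\xi\epsilon_j}\,(iq,\pm\kappa_j,0)\,e^{iqy-\kappa_j|x|},
\end{eqnarray}
where the upper sign is for $j=1$. The continuity of $E_y$ requires
\begin{equation}
\frac{cB_0}{\xi}\left(\frac{\kappa_1}{\epsilon_1}
+\frac{\kappa_2}{\epsilon_2}\right)
=-iq\left(\frac{1}{\epsilon_1}-\frac{1}{\epsilon_2}\right)h(0).
\end{equation}
Outside $\Sigma_h$, the induced $4\pi\sigma$ is the jump of $e_x$. The response
of $\sigma$ to $h(0)$ is therefore
\begin{equation} \label{chiq}
\chi(i\xi,q)=\frac{q^2}{4\pi}\,A(\xi)\,
\frac{\epsilon_1+\epsilon_2}{\epsilon_1\kappa_2+\epsilon_2\kappa_1},
\end{equation}
in agreement with \cite{SJ,JS2}. At $t=0$, the Matsubara sum of (\ref{chiq})
was written in \cite{JS2}, and used there in the limit $q\to0$.

To invert the Fourier transform at all $R$, we write (\ref{chiq}) as a
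superposition of Yukawa potentials. This is an imaginary-frequency form of van
der Pol's representation of the Sommerfeld integral \cite{vdP}. For
$0\leq\lambda\leq1$, let
\begin{equation} \label{N}
u_\lambda=\frac{\lambda}{\epsilon_1}+\frac{1-\lambda}{\epsilon_2},\qquad
N_\lambda^2=\frac{\epsilon_1\epsilon_2+u_\lambda^{-2}}{\epsilon_1+\epsilon_2}.
\end{equation}
The index $N_\lambda$ varies monotonically from $\sqrt{\epsilon_2}$ to
$\sqrt{\epsilon_1}$. The quantity $q^2+\xi^2N_\lambda^2/c^2$ has the form
$\alpha+\alpha'/u_\lambda^2$, with $\alpha$ and $\alpha'$ independent of
$\lambda$. Hence
\begin{eqnarray}
&&\int_0^1\frac{d\lambda}{\sqrt{q^2+\xi^2N_\lambda^2/c^2}}
=\frac{\big[\sqrt{\alpha u^2+\alpha'}\,\big]_{u_0}^{u_1}}{\alpha(u_1-u_0)}
\nonumber\\
&&\qquad=\frac{u_0+u_1}{u_0\kappa_2+u_1\kappa_1}
=\frac{\epsilon_1+\epsilon_2}{\epsilon_1\kappa_2+\epsilon_2\kappa_1}.
\end{eqnarray}
In two dimensions, $(q^2+k^2)^{-1/2}$ is the Fourier transform of
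$e^{-kR}/(2\pi R)$. The factor $q^2$ becomes $-\nabla_{\bf R}^2$, and
\begin{equation} \label{Psi}
\nabla_{\bf R}^2\frac{e^{-kR}}{R}=\frac{\Psi(kR)}{R^3},\qquad
\Psi(s)=(1+s+s^2)e^{-s}.
\end{equation}
Thus $\chi(i\xi,R)=-\Phi(\xi,R)/(8\pi^2R^3)$, where
\begin{eqnarray}
\Phi(\xi,R)&=&A(\xi)\int_0^1d\lambda\,\Psi(\xi N_\lambda R/c) \label{Phi1}\\
&=&\int_{\sqrt{\epsilon_<}}^{\sqrt{\epsilon_>}}dN\,
\frac{(\epsilon_>-\epsilon_<)\,N\,\Psi(\xi NR/c)}
{[(\epsilon_1+\epsilon_2)N^2-\epsilon_1\epsilon_2]^{3/2}} .\quad \label{Phi2}
\end{eqnarray}
Here $\epsilon_<$ and $\epsilon_>$ are the smaller and the larger of
$\epsilon_1$ and $\epsilon_2$. We note that $0\leq A\leq1/\epsilon_<$. The
function $\Psi$ increases from $1$ to $3/e$ on $[0,1]$, and decreases for $s>1$.

When $\xi\to0$, $\Phi$ tends to $A(0)$. Indeed, if at least one $\epsilon_j(0)$
is finite, $N_\lambda$ remains bounded for each $0<\lambda<1$, and dominated
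convergence applies to (\ref{Phi1}). If both are infinite, $A$ and $\Phi$ tend
to 0. Since $g$ and $h$ can be concentrated around any two points of the
interface, (\ref{series}) gives, for all $R>c|t|$,
\begin{eqnarray}
\beta S(t,R)&=&-\frac{1}{8\pi^2R^3}\Big[A(0) \nonumber\\
&&+\,2\sum_{n=1}^{\infty}\cosh(\xi_nt)\,\Phi(\xi_n,R)\Big]. \label{exact}
\end{eqnarray}
All terms in the bracket are nonnegative. Outside the light cone, the classical
static value is therefore a lower bound for $|S|$, and $|S|$ does not decrease
when $|t|$ increases.

As a check, let $c\to\infty$ at $t=0$, so that $\Phi\to A$. For the OCP in
vacuum, with $\omega_s=\omega_p/\sqrt2$,
\begin{equation}
A(\xi)=\frac{2\omega_s^2}{\xi^2+\omega_s^2}
-\frac{\omega_p^2}{\xi^2+\omega_p^2}.
\end{equation}
By (\ref{f}), the bracket in (\ref{exact}) becomes $2f(\omega_s)-f(\omega_p)$,
which is the non-retarded quantum result of \cite{J85}.

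Now let $R\to\infty$ at fixed $t$ and $\beta$, and assume
$\epsilon_1(i\xi_1)\neq\epsilon_2(i\xi_1)$. For $R\geq\ell$, we have
$\Phi(\xi_n,R)\leq\Psi(\xi_n\sqrt{\epsilon_<(i\xi_n)}\,R/c)$. The sequence
$\xi_n\sqrt{\epsilon_<(i\xi_n)}$ is strictly increasing and not smaller than
$\xi_n$. The sum of the terms $n\geq2$ is thus exponentially small compared to
the term $n=1$. In that term, the lower end of the integral (\ref{Phi2})
dominates, and Watson's lemma gives
\begin{eqnarray}
&&\beta S(t,R)+\frac{A(0)}{8\pi^2R^3}
=-\frac{\epsilon_>-\epsilon_<}{4\pi^2\epsilon_<^{3/2}}\cosh\frac{ct}{\ell}
\nonumber\\
&&\qquad\times\frac{e^{-\sqrt{\epsilon_<}\,R/\ell}}{\ell R^2}
\left[1+O(1/R)\right], \label{sharp}
\end{eqnarray}
where $\epsilon_<$ and $\epsilon_>$ are taken at $i\xi_1$. The laws of
\cite{JS,JS2} therefore have no power-law corrections. If one medium is vacuum,
$\epsilon_<=1$, so the rate $1/\ell$ in (\ref{bound}) cannot be improved. For
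two conductors $A(0)=0$, and (\ref{sharp}) gives the explicit form of the
short-ranged decay mentioned in \cite{JS2}.

At zero temperature, the sum in (\ref{exact}) becomes an integral:
\begin{equation} \label{zero}
S(t,R)=-\frac{\hbar}{8\pi^3R^3}\int_0^{\infty}d\xi\,\cosh(\xi t)\,\Phi(\xi,R).
\end{equation}
Consider any conductor in contact with vacuum. When $\xi\to0$, $A\to1$ and
$N_\lambda\to1$ for $0<\lambda<1$. Hence $\Phi(cs/R,R)\to\Psi(s)$ when
$R\to\infty$, with the bound $\Phi(cs/R,R)\leq(3/e)\Psi(s)$. For $|\theta|<1$,
\begin{equation}
\int_0^{\infty}ds\,\cosh(\theta s)\Psi(s)=\frac{4(1+\theta^2)}{(1-\theta^2)^3}.
\end{equation}
Dominated convergence in (\ref{zero}) gives, for $R\to\infty$ at fixed
$\theta=ct/R$,
\begin{equation} \label{R4}
S(t,R)\sim-\frac{\hbar c}{2\pi^3}\,\frac{R^2+c^2t^2}{(R^2-c^2t^2)^3}.
\end{equation}
This is twice the correlation of $E_x/(4\pi)$ in the free vacuum, as the method
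of images gives for an ideal mirror. We see that it holds asymptotically for
every conductor of the form (\ref{eps}). The same limit can be taken in
(\ref{exact}), with $\ell\to\infty$ at fixed $R/\ell$ and $\theta$. Using
(\ref{Psi}) and summing the geometric series, we find
\begin{equation} \label{crossover}
\beta S(t,R)\sim-\frac{1}{16\pi^2}\nabla_{\bf R}^2
\left[\frac1R\sum_{\pm}\coth\frac{R\pm ct}{2\ell}\right].
\end{equation}
This universal function describes the crossover from (\ref{R4}) at $R\ll\ell$
to (\ref{law}) at $R\gg\ell$.

\section{$R<c|t|$ (polaritons)}
In this Section and the next one, medium 1 is the OCP, medium 2 is vacuum, and
$\beta$ is finite and fixed. In the calculations, we use units such that
$c=\omega_p=1$. With $w=\omega^2-1$, the continuation of (\ref{chiq}) to real
frequencies is
\begin{equation} \label{chiocp}
\chi(\omega,q)=\frac{q^2}{4\pi w\,(w\kappa_2+\omega^2\kappa_1)},
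\end{equation}
where $\kappa_1^2=q^2-w$ and $\kappa_2^2=q^2-\omega^2$. We have
\begin{equation} \label{factor}
w\kappa_2+\omega^2\kappa_1=(\kappa_1+\kappa_2)(q^2-\kappa_1\kappa_2).
\end{equation}
For $\omega>0$, the singularities of (\ref{chiocp}) are therefore a pole at
$\omega=1$, a cut $\omega>q$, and a pole where $\kappa_1\kappa_2=q^2$. They are
the longitudinal modes, the delocalized transverse modes, and the polaritons of
\cite{JS}. Accordingly, (\ref{fdt}) splits as $S=S_L+S_T+S_P$. We need each
part for all $q$, and not only for small $q$.

The pole at $\omega=1$ has the weight $-q/(4\pi)$ in the measure $\mu$. Thus
\begin{equation} \label{SL}
\beta S_L(t,R)=\frac{f(1)\cos t}{8\pi^2R^3}.
\end{equation}

On the cut, let $p_2=\sqrt{\omega^2-q^2}$ and $p_1=\sqrt{w-q^2}$. The imaginary
part of (\ref{chiocp}) is
\begin{equation} \label{G}
G=\begin{cases}
\displaystyle\frac{q^2p_2}{4\pi(\omega^4\kappa_1^2+w^2p_2^2)}, &
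w<q^2<\omega^2,\\[4mm]
\displaystyle\frac{q^2}{4\pi w(\omega^2p_1+wp_2)}, & q^2<w.
\end{cases}
\end{equation}
With $H=\sqrt q\,G$ and the Bessel function $J_0$,
\begin{eqnarray}
\beta S_T(t,R)&=&\frac{1}{\pi^2}\int_0^{\infty}\frac{d\omega}{\omega}
f(\omega)\cos(\omega t) \nonumber\\
&&\times\int_0^{\omega}dq\,\sqrt q\,J_0(qR)\,H(\omega,q). \label{ST}
\end{eqnarray}
We shall bound (\ref{ST}) uniformly in $t$.

For $\omega\neq1$, $H$ is continuous in $q$ and vanishes at $q=0$ and
$q=\omega$. It increases in the range $q^2<w$. In the other range, $H^4$ is
$X^5(\omega^2-X)^2$ divided by the fourth power of a linear function of
$X=q^2$, so its logarithmic derivative has at most two zeros. Hence $H$ has at
most four monotonic pieces, and its total variation is at most $4M(\omega)$,
where $M(\omega)=\max_qH$. The asymptotic expansion of $J_0$ shows that
$\int_0^s ds'\sqrt{s'}J_0(s')$ is a bounded function of $s$. After an
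integration by parts, the inner integral in (\ref{ST}) is therefore bounded by
${\rm const}\times M(\omega)R^{-3/2}$.

It remains to bound $M$. For $\omega<1$, we have $\kappa_1\geq q$ and
$\kappa_1\geq|w|^{1/2}$. The sum in the denominator of the first line of
(\ref{G}) is at least $\omega^4\kappa_1^2$, and also at least
$2\omega^2\kappa_1|w|p_2$. Hence
\begin{equation}
G\leq\min\left\{\frac{1}{4\pi\omega^3},\frac{1}{8\pi|w|^{3/2}}\right\},
\end{equation}
and $M\leq{\rm const}\times\sqrt{\omega}$. For $\omega>1$ and $q^2<w$, we have
$p_2\geq1$, so that $G\leq q^2/(4\pi w^2)$. For $\omega>1$ and $q^2>w$, we use
$\kappa_1^2+p_2^2=1$ and $q^2=\omega^2\kappa_1^2+wp_2^2$. The Schwarz
inequality gives $q^4\leq\omega^4\kappa_1^2+w^2p_2^2$, so that
$G\leq1/(4\pi q^2)$. These two bounds give
\begin{equation}
M(\omega)\leq\frac{1}{4\pi(\omega^2-1)^{3/4}},\qquad\omega>1 .
\end{equation}
Since $f(\omega)\leq1+\beta\hbar\omega/2$, the integral
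$\int_0^\infty d\omega\,fM/\omega$ converges. Thus $S_T$ is continuous for
$R>0$, and
\begin{equation} \label{STbound}
\beta S_T(t,R)=O(R^{-3/2})\quad\mbox{uniformly in }t .
\end{equation}

We come to the polaritons. With $D=\sqrt{1+4q^4}$, the root of
$\kappa_1\kappa_2=q^2$ is $\omega=\Omega(q)$, where
\begin{equation} \label{Omega}
\Omega^2=\frac12+q^2-\frac D2,\qquad\mbox{or}\qquad
q=\Omega\sqrt{\frac{1-\Omega^2}{1-2\Omega^2}} .
\end{equation}
At this root, $\kappa_1^2+\kappa_2^2=D$ and
$\Omega^2(1-\Omega^2)=q^2/(\kappa_1+\kappa_2)^2$. Near it,
$q^2-\kappa_1\kappa_2\simeq D(\omega^2-\Omega^2)/(2q^2)$. By (\ref{chiocp}) and
(\ref{factor}), the weight of the pole in $\mu$ is
\begin{equation} \label{Z}
Z(q)=\frac{q^2\sqrt{D+2q^2}}{2\pi D},
\end{equation}
which is the quantity $1/C_{\bf q}$ of \cite{JS}. For $t>0$ and
${\bf R}={\bf v}t$,
\begin{equation} \label{SP}
\beta S_P={\rm Re}\int\frac{d^2q}{(2\pi)^2}\,f(\Omega)Z\,
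e^{it({\bf q}\cdot{\bf v}-\Omega)} .
\end{equation}
At large $q$, the derivatives of order $k$ of $f(\Omega)Z$ and of $\Omega$ are
$O(q^{1-k})$ and $O(q^{-k})$, respectively, and the gradient of the phase
${\bf q}\cdot{\bf R}-\Omega t$ tends to ${\bf R}$. Four integrations by parts
make this region of (\ref{SP}) absolutely convergent, with a contribution
$O(t^{-4})$ at fixed $v>0$. They also show that $S_P$ is continuous for $R>0$.
Hence $S(t,R)$ is continuous for $R>0$, in particular across the light cone.

To locate the stationary points, note that
\begin{equation}
\ln\frac{1-\Omega^2}{1-2\Omega^2}=\sum_{k=1}^{\infty}\frac{2^k-1}{k}\,
\Omega^{2k}.
\end{equation}
Therefore $q(\Omega)$ in (\ref{Omega}) is an odd power series with positive
coefficients. It is strictly convex, and its slope increases from 1 to $\infty$
on $0<\Omega<1/\sqrt2$. It follows that $\Omega''(q)<0$ for $q>0$, and that
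$\Omega'(q)=v$ has exactly one root $q_v$ for each $0<v<1$. We write
$\Omega_v=\Omega(q_v)$.

Let $0<v<1$. Near ${\bf q}={\bf 0}$, $|{\bf v}-\nabla\Omega|$ is bounded away
from zero, the amplitude is smooth and $O(q^2)$, and the derivatives of order
$k$ of $\Omega$ are $O(q^{1-k})$. Two integrations by parts show that this
region contributes $O(t^{-2})$. What remains of (\ref{SP}) has a smooth phase,
a smooth amplitude of compact support, and a single stationary point
$q_v{\bf v}/v$. There, the Hessian of ${\bf q}\cdot{\bf v}-\Omega$ has the
eigenvalues $|\Omega''(q_v)|$ and $-v/q_v$, so its signature is zero. The
method of stationary phase \cite{H} replaces $\int d^2q$ by the factor
$(2\pi/t)[v|\Omega''(q_v)|/q_v]^{-1/2}$, with an error $O(t^{-2})$. Adding
(\ref{SL}) and (\ref{STbound}), and recalling that $S$ is even in $t$, we obtain
\begin{equation} \label{inside}
\beta S(t,R)=\frac{a_v}{R}\cos(q_vR-\Omega_v|t|)+O(R^{-3/2})
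\end{equation}
along the ray $R=v|t|$, where
\begin{equation} \label{amplitude}
a_v=\frac{f(\Omega_v)Z(q_v)}{2\pi}\sqrt{\frac{vq_v}{|\Omega''(q_v)|}}>0 .
\end{equation}
The envelope of (\ref{inside}) exceeds the law (\ref{law}) by a factor of order
$R^2$, and it depends on $\hbar$ through $f(\Omega_v)$.

\section{$R\simeq c|t|$}
We now determine how close to the light cone (\ref{law}) remains valid. For the
OCP, $\epsilon_1=1+1/\xi^2$, and (\ref{Phi2}) reads
\begin{equation}
\Phi=\frac{1}{\xi^2}\int_1^{\sqrt{\epsilon_1}}dN\,
\frac{N\,\Psi(\xi NR)}{[1+(\epsilon_1+1)(N^2-1)]^{3/2}} .
\end{equation}
We put $N=1+\eta$. Then $0\leq\eta\leq\gamma/\xi$, where
\begin{equation} \label{gamma}
\gamma=\sqrt{1+\xi^2}-\xi,\qquad\frac{1}{1+2\xi}\leq\gamma\leq\frac{1}{2\xi}.
\end{equation}
Uniformly for $\xi\geq\xi_1$ and $R\geq1$, the integrand is
$(\xi R)^2e^{-\xi R(1+\eta)}[1+O(\eta)+O(1/R)]$. The mean value of $\eta$ with
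the weight $e^{-\xi R\eta}$ is at most $1/(\xi R)$. Hence, uniformly for
$\xi\geq\xi_1$,
\begin{equation}
\Phi(\xi,R)=\frac{R}{\xi}\,e^{-\xi R}\left(1-e^{-\gamma R}\right)[1+O(1/R)].
\end{equation}
We define the relative deviation $\Delta$ from (\ref{law}) by
$\beta S=-(1+\Delta)/(8\pi^2R^3)$. With $\gamma_n=\gamma(\xi_n)$, (\ref{exact})
gives
\begin{equation} \label{Delta}
\Delta=[R+O(1)]\sum_{\pm}\sum_{n=1}^{\infty}
\frac{1-e^{-\gamma_nR}}{\xi_n}\,e^{-\xi_n(R\pm t)},
\end{equation}
uniformly for $|t|<R$. By the continuity of $S$ and by monotone convergence,
(\ref{exact}) and (\ref{Delta}) also hold for $|t|=R$.

From (\ref{gamma}), $e^{-\gamma_nR}\leq(1+2\xi_n)/R$. If $R-|t|$ stays above a
positive constant, dropping $e^{-\gamma_nR}$ in (\ref{Delta}) thus causes a
relative error $O(1/R)$, and the series can be summed. In ordinary units,
\begin{eqnarray}
&&S(t,R)+\frac{1}{8\pi^2\beta R^3}=\frac{\hbar\omega_p^2}{16\pi^3cR^2}
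\nonumber\\
&&\quad\times\sum_{\pm}\ln\left[1-e^{-(R\pm ct)/\ell}\right][1+O(1/R)].
\label{near}
\end{eqnarray}
By (\ref{near}), $\Delta\to0$ if $Re^{-(R-c|t|)/\ell}\to0$. The converse
follows from the term $n=1$ of (\ref{Delta}), since all terms are positive.
Therefore, when $R\to\infty$ in the region $c|t|\leq R$, the law (\ref{law})
holds if and only if
\begin{equation} \label{criterion}
R-c|t|-\ell\ln(R/\ell)\to+\infty .
\end{equation}

On the cone, one of the two series in (\ref{Delta}) is exponentially small, and
the other one is $\sum_n(1-e^{-\gamma_nR})/\xi_n$. Its terms with $\xi_n>R$ are
at most $R/(2\xi_n^2)$, and add up to $O(1)$. In the terms with $\xi_n\leq R$,
dropping $e^{-\gamma_nR}\leq(1+2\xi_n)/R$ also changes the sum by $O(1)$. What
is left is $\sum_{\xi_n\leq R}1/\xi_n=(\ln R)/\xi_1+O(1)$. In ordinary units,
\begin{equation} \label{cone}
S(\pm R/c,R)=-\frac{\hbar\omega_p^2}{16\pi^3cR^2}
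\left[\ln\frac{\omega_pR}{c}+O(1)\right].
\end{equation}
The leading term is proportional to $\hbar$ and independent of the temperature.
Equations (\ref{near}), (\ref{cone}) and (\ref{inside}) establish
(\ref{three}).

\section{Conclusion}
The disappearance of $\hbar$ and $t$ from (\ref{law}) has a simple cause. As
long as no signal can connect the two points, each Matsubara frequency $\xi_n$
contributes a term which is damped at least like $\exp[-\xi_n(R/c-|t|)]$. Only
$n=0$ survives at large distance, and this term is electrostatics. The argument
needs a finite $c$, which is why the non-retarded result \cite{J85} does depend
on $\hbar$ and $t$. By (\ref{bound}), it applies to all shapes and all media of
the form (\ref{eps}).

For a plane interface, the asymptotic laws of \cite{SJ,JS,JS2} are the first
term of the exact formula (\ref{exact}). For a conductor in vacuum at zero
temperature, they are replaced by (\ref{R4}). For the OCP, the law (\ref{law})
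holds up to the logarithmic distance (\ref{criterion}) from the light cone, and
gives way to the slower decays (\ref{cone}) and (\ref{inside}).

Two problems are not treated here. One is the interior of the cone for
dissipative media, where the polaritons are damped. The other is spatial
dispersion, which is outside the macroscopic theory and may produce corrections
involving a microscopic length.

\appendix*
\section{}
We first justify (\ref{spectral}). For ${\rm Re}\,\xi>0$, (\ref{eps}) gives
${\rm Re}(\xi\epsilon)\geq{\rm Re}\,\xi$, and ${\rm Re}(1/\xi)>0$. After
multiplication by $\xi$, the quadratic form associated with (\ref{L}) is thus
coercive. Hence (\ref{L}) has a unique solution with ${\bf E}$ and
$\nabla\times{\bf E}$ square integrable, and $\chi_{hh}$ is analytic in
$\zeta=\xi^2$ off the half-line $\zeta\leq0$. From (\ref{L}),
\begin{equation} \label{A1}
\int d^3r\,\nabla h\cdot{\bf E}^*=\int d^3r\left[\epsilon|{\bf E}|^2
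+\frac{c^2}{\zeta}|\nabla\times{\bf E}|^2\right].
\end{equation}
For ${\rm Im}\,\zeta>0$, the imaginary part of the rhs is nonpositive, so that
${\rm Im}\,\chi_{hh}\leq0$. For $\zeta>0$, (\ref{A1}) and $\epsilon\geq1$ give
$\|{\bf E}\|\leq\|\nabla h\|$, and hence
\begin{equation} \label{A2}
0\leq4\pi\chi_{hh}\leq\|\nabla h\|^2 .
\end{equation}
An analytic function on this cut plane, nonnegative for $\zeta>0$ and with a
nonpositive imaginary part for ${\rm Im}\,\zeta>0$, has the Stieltjes form
$C+\int_0^\infty dP(s)/(s+\zeta)$, with $C\geq0$ and a positive measure $P$
\cite{SSV}.

For real $\xi$, (\ref{L}) is the equation for the maximum of
\begin{equation}
I_\xi[{\bf V}]=\int d^3r\left[2\nabla h\cdot{\bf V}-\epsilon V^2
-\frac{c^2}{\xi^2}(\nabla\times{\bf V})^2\right],
\end{equation}
and $4\pi\chi_{hh}=\|\nabla h\|^2-\max I_\xi$. The choice ${\bf V}=\nabla h$
gives
\begin{equation} \label{A3}
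4\pi\chi_{hh}\leq\frac{1}{\xi^2}\int d^3r\,\omega_p^2({\bf r})(\nabla h)^2 .
\end{equation}
By (\ref{A3}), $C=0$ and $P$ is finite. By (\ref{A2}), $\int dP(s)/s$ is
finite. Setting $s=\omega^2$ and $dP=\omega^2d\mu_{hh}$, we obtain
(\ref{spectral}), with the stated properties, for $g=h$. The general case
follows from $4\mu_{gh}=\mu_{g+h,g+h}-\mu_{g-h,g-h}$.

We now identify the static limit. When $\xi$ decreases to 0, $I_\xi[{\bf V}]$
decreases to a limit $I_0[{\bf V}]$. This limit is $-\infty$ unless ${\bf V}$ is
curl-free and vanishes in the conductors. For such fields,
\begin{equation}
I_0[{\bf V}]=\int d^3r\,[2\nabla h\cdot{\bf V}-\epsilon(0,{\bf r})V^2].
\end{equation}
This is the variational principle of electrostatics in the external potential
$-h$. The potential of each bounded conductor is varied freely, which means
that the conductor is insulated.

Clearly $\lim_{\xi\to0}\max I_\xi\geq\max I_0$. For the reverse inequality, let
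${\bf E}_\xi$ be the maximizers. By (\ref{A1}),
$\|{\bf E}_\xi\|\leq\|\nabla h\|$ and
$\|\nabla\times{\bf E}_\xi\|\leq(\xi/c)\|\nabla h\|$. Along a subsequence, they
converge weakly to a curl-free field ${\bf V}$. For any fixed $\xi'>0$, the
concave functional $I_{\xi'}$ is weakly upper semicontinuous, and
$I_{\xi'}\geq I_\xi$ for $\xi<\xi'$. Therefore
\begin{equation}
I_{\xi'}[{\bf V}]\geq\limsup_{\xi\to0}I_{\xi'}[{\bf E}_\xi]
\geq\lim_{\xi\to0}\max I_\xi .
\end{equation}
Letting $\xi'\to0$ gives $I_0[{\bf V}]\geq\lim_{\xi\to0}\max I_\xi$. Thus
$\chi_{hh}(0)$ is the electrostatic response, and by polarization so is
$\chi_{gh}(0)$.

\end{document}
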